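\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Obstructions to exact spherical and hyperbolic solutions for a massless scalar field and cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Einstein's equations with a massless scalar field and cosmological constant can be solved exactly for static or homogeneous spacetimes with plane symmetry. The corresponding problem with spherical or hyperbolic symmetry has remained unsolved. It is shown here that in five or more dimensions no solution with a nonconstant field can be written in closed form, in any choice of the radial or time coordinate, even when quadratures and the solutions of all linear and all first-order algebraic differential equations are allowed. In four dimensions the same holds with at most finitely many exceptions.
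\end{abstract}

\section{Introduction}

Since the supernova measurements of 1998 \cite{Riess}, a positive cosmological constant has been a standard part of models of the universe, and a negative one is equally standard in work on anti-de Sitter space. The simplest dynamical matter that can be added to either is a massless scalar field. It is natural to ask which symmetric spacetimes built from these two ingredients can be written down exactly.

For $\Lambda=0$ the static spherical solution was found by Fisher \cite{Fisher} in 1948, and again by Janis, Newman and Winicour \cite{JNW} and by Wyman \cite{Wyman}. Xanthopoulos and Zannias \cite{XZ} extended it to higher dimensions in 1989. In 2001 Das, Gegenberg and Husain \cite{DGH} decoupled the spherical equations with $\Lambda<0$, and solved them exactly in three dimensions and asymptotically in the others. Plane-symmetric solutions with $\Lambda\neq0$ were given by Vuille \cite{Vuille} in 2007. Vuille and Dunn \cite{VD} derived cosmologies from them in 2009, and asked for the spherical and hyperbolic analogues. In 2012 Garc\'ia S\'aenz and Mart\'inez \cite{GM} showed that in every dimension the equations can be integrated when either $\Lambda$ or the curvature $k$ of the symmetry surfaces vanishes. They noted that no exact solution was available for $k\Lambda\neq0$.

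That remaining case is treated here, for static and cosmological metrics and for all signs of $k$ and $\Lambda$. The solutions with a nonconstant field form a two-parameter family. In five or more dimensions none of them has closed form. In four dimensions at most finitely many do. Whether any of these four-dimensional exceptions actually exists is not decided.

Differential Galois theory has been used to rule out first integrals in other cosmological models \cite{MPSS,AMS}. A missing first integral does not exclude particular exact solutions, so a different argument is needed. The notion of closed form used below is adapted from Nishioka \cite{Nishioka} and Umemura \cite{Umemura}. The idea of measuring an equation by the derivatives of its general solution with respect to initial data is due to Malgrange \cite{Malgrange} and Casale \cite{Casale}, and estimating this measure along a special solution follows Casale and Weil \cite{CW}. These ideas dispose of the transcendental solutions in Section 2. The algebraic solutions need a separate analytic estimate, given in Section 3. No theorem from the works just cited is assumed.

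\section{Cosmologies from the Transcendental Solutions}

In $n+2$ dimensions, $n\ge2$, take the metric
\begin{equation}\label{metric}
ds^2=\epsilon\left(-N^2dx^2+A^2dw^2\right)+r^2d\Sigma^2 ,
\end{equation}
where $d\Sigma^2$ is a fixed $n$-dimensional Einstein metric with Ricci curvature $(n-1)k$. The functions $N$, $A$, $r$ and the real, nonconstant scalar field $\psi$ depend only on $x$. The metric is static for $\epsilon=-1$ and cosmological for $\epsilon=1$. In four dimensions the cosmologies are of Kantowski--Sachs type for $k>0$ and of Bianchi type III for $k<0$.

Normalize $\psi$ so that $R_{ab}=(2\Lambda/n)g_{ab}+n\,\partial_a\psi\,\partial_b\psi$. With a dot denoting $N^{-1}d/dx$, the scalar and gravitational equations give
\begin{gather*}
(Ar^n\dot\psi)\dot{}=0,\qquad \frac{\ddot r}{r}-\frac{\dot A\dot r}{Ar}=-\dot\psi^2,\\
\frac{\ddot r}{r}+\frac{\dot A\dot r}{Ar}+(n-1)\frac{\dot r^2}{r^2}=\frac{P(r)}{r^n},\qquad
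P=\epsilon\left(\frac{2\Lambda}{n}r^n-(n-1)kr^{n-2}\right).
\end{gather*}
The second equation shows that $r$ is not constant. Rescale $w$ so that $Ar^n\dot\psi=1$, and put $h=Ar^{n-1}\dot r$ and $u=A/\dot r$. Then
\begin{equation}\label{main}
\frac{dh}{dr}=Pu,\qquad \frac{du}{dr}=\frac{u}{rh^2},
\end{equation}
with $A^2=hu\,r^{1-n}$ and $d\psi=dr/(rh)$. Eliminating $u$ gives the decoupled equation of \cite{DGH,GM}. Write $R=\int_0^rP\,dr$.

Consider a finite chain $\C(x)=K_0\subset K_1\subset\dots\subset K_J$ of fields of meromorphic germs, each closed under $d/dx$ and finitely generated over the one before. Suppose that every step either
\begin{itemize}
\item[(i)] has transcendence degree at most one, or
\item[(ii)] adjoins a solution of a linear differential system with coefficients in the preceding field.
\end{itemize}
Steps of the first kind include algebraic operations, exponentials, integrals, elliptic functions and the solution of any first-order algebraic differential equation. Steps of the second kind supply hypergeometric functions, Heun functions and so on. The metric will be said to have \emph{closed form} if, for some choice of the coordinate $x$, the functions $N$, $A$ and $r$ lie in such a field $K_J$. In that event $h$ and $u$ lie in $K_J$ as well.

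When $k\Lambda=0$ every solution has closed form. If $P$ is a nonzero multiple of $r^{\mu-1}$, then $r\,dh/dr+1/h-\mu h$ is constant, which is a first-order equation. If $P=0$, then $h$ is constant and $u$ is a power of $r$. From here on, $k\Lambda\neq0$.

\subsection{Invariant surfaces}

Suppose that an algebraic surface in the region $rhu\neq0$ of $\C^3$ is made up of solution curves of Equation \ref{main}. It cannot be a plane $r=\text{const}$. It cannot be a cylinder $h=h(r)$, because the first equation would then fix $u$. So it is the graph of a nonzero algebraic function $u(r,h)$, whose branches $u_1,\dots,u_d$ all satisfy
\begin{equation}\label{pde}
\partial_r\log u+P\,\partial_hu=\frac1{rh^2}.
\end{equation}
Expand the branches in Puiseux series in $h$, with coefficients algebraic in $r$.

First let $u\sim\gamma(h-c)^\nu$, with $c(r)\neq0$ and $\nu\neq0$. The first term of Equation \ref{pde} is $-\nu c'/(h-c)$ plus less singular terms, and the second has order $\nu-1$. Hence $\nu<0$ is impossible, and $\nu>0$ forces $c'=0$.

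At $h=0$ and $h=\infty$ the first term is bounded. At $h=0$ this gives $u=-1/(rPh)+O(1)$. At $h=\infty$ it gives $u_i=\beta_ih+o(h)$, where either $\beta_i=0$ or $\beta_i'/\beta_i+P\beta_i=0$. In the second case $\beta_i=1/(R-m_i)$ with $m_i$ constant.

The product of the branches is therefore
\[
u_1\cdots u_d=(-rPh)^{-d}\,Q(h),
\]
where $Q$ is a polynomial with $Q(0)=1$ and constant roots, and so with constant coefficients. Sum Equation \ref{pde} over the branches and let $h\to\infty$:
\[
\sum_{\beta_i\neq0}\frac{R'}{R-m_i}=d\,\frac{(rP)'}{rP}.
\]
Thus $\prod(R-m_i)$ is a nonzero constant times $(rP)^d$. Setting $r=0$ shows that some $m_i$ vanishes, so every zero of $R$ is a zero of $rP$. But $R$ vanishes at $r^2=n(n+1)k/(2\Lambda)$, and $rP$ does not. This proves the following.

\begin{quote}
(A) \emph{Equation \ref{main} has no invariant algebraic surface in $rhu\neq0$.}
\end{quote}

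The Zariski closure of a solution curve is invariant. So if $h(r)$ is not algebraic, then $r$, $h$ and $u$ are algebraically independent over $\C$.

\subsection{Dependence on initial data}

In the variables $v=1/u$ and $m=R-h/u$, Equation \ref{main} becomes
\begin{equation}\label{mv}
\frac{dm}{dr}=\frac{v^2}{r(R-m)},\qquad \frac{dv}{dr}=-\frac{v^3}{r(R-m)^2}.
\end{equation}
The solutions $v=0$, $m=\text{const}$ represent the vacuum limit.

Let $\Phi(r,r_0;m,v)$ be the solution with data $(m,v)$ at $r_0$. Let $d_\ell$ be the transcendence degree over $\C$ of the field generated by $r,r_0,m,v$ and the derivatives of $\Phi$ with respect to $(m,v)$ of order at most $\ell$. Polynomial relations among these functions survive analytic continuation. Hence $d_\ell$ is the same near every point with $r=r_0$ in the connected region $r(R-m)\neq0$.

Fix data $(m_0,0)$ and carry $r$ around closed loops avoiding the zeros of $r(R-m_0)$. This turns $\Phi$ into a group of germs of maps fixing $(m_0,0)$. Let $\mathcal G_\ell$ be the Zariski closure of the group of their Taylor polynomials of order $\ell$. These Taylor polynomials obey all the relations just mentioned, so
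\[
d_\ell\ge\dim\mathcal G_\ell .
\]

For a function $b(m)$ define the vector fields
\[
Z_j[b]=v^{2j}\left((2j-1)\,b\,\partial_m-b'\,v\,\partial_v\right).
\]
A direct calculation gives
\begin{equation}\label{bracket}
\big[Z_1[b],Z_j[c]\big]=Z_{j+1}\big[bc'-(2j-1)b'c\big].
\end{equation}
Let $r_i(m)$ be a simple nonzero root of $R=m$, and put $b_i=1/(r_iP(r_i))$. By the residue theorem, a loop around $r_i$ changes $m$ by $2\pi i\,b_iv^2+O(v^4)$ and $v$ by $-2\pi i\,b_i'v^3+O(v^5)$. This map is tangent to the identity, so its Taylor polynomial is unipotent and its logarithm belongs to the Lie algebra of $\mathcal G_\ell$. The logarithm is $2\pi iZ_1[b_i]$ plus terms of higher order in $v$, where $\partial_m$ and $v\partial_v$ are counted as having order zero.

Choose the roots so that, as $m\to0$, $r_1$ tends to zero and $r_2$ tends to a nonzero root of $R$. Then $b_1$ and $b_2$ are Puiseux series with leading powers $m^{-1}$ and $m^0$. If $b\sim m^\nu$ and $c\sim m^\lambda$, the function on the right of Equation \ref{bracket} begins with
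\[
\big(\lambda-(2j-1)\nu\big)\,m^{\nu+\lambda-1},
\]
provided the coefficient is not zero. The first bracket therefore has leading power $m^{-2}$. For $-(2j-2)\le\lambda\le-j$ and $\nu=0,-1$ the coefficient never vanishes. By induction, for each $j\ge2$ the repeated brackets produce fields $Z_j[c]$ in which $c$ has each of the leading powers $m^{-j},\dots,m^{-(2j-2)}$. These $j-1$ functions are linearly independent.

Choose $m_0$ away from the countably many zeros of their Wronskians. Their linear combinations then vanish at $m_0$ to each of the orders $0,\dots,j-2$. So the Lie algebra contains fields whose $\partial_m$ components begin with $v^{2j}(m-m_0)^i$, for $0\le i\le j-2$. Those with $3j\le\ell$ remain independent when truncated at order $\ell$. Hence:

\begin{quote}
(B) \emph{$d_\ell\ge\sum_{2\le j\le\ell/3}(j-1)$, so $d_\ell$ grows quadratically with $\ell$.}
\end{quote}

\subsection{Closed forms in an arbitrary coordinate}

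Let $K\subset L$ be finitely generated differential extensions of $\C(x)$, with derivation $\delta$, and let $L$ have transcendence degree one over $K$. They may contain new constants. Suppose $r,h,u\in L$ are algebraically independent over $\C$ and satisfy
\[
\delta r\neq0,\qquad \delta h=Pu\,\delta r,\qquad \delta u=\frac{u}{rh^2}\,\delta r .
\]
It will be shown that $r,h,u$ are already algebraic over $K$.

Choose a transcendence basis $x,y_1,\dots,y_q$ of $K$, and add $z$ to get one of $L$. Near a general point the elements of $L$ are algebraic functions of $(x,y,z)$, and
\[
\delta=\partial_x+\sum f_i(x,y)\,\partial_{y_i}+f(x,y,z)\,\partial_z .
\]
The map $\pi=(r,h,u)$ has rank three and sends orbits of $\delta$ to solution curves. If the assertion fails, then $\partial_z\pi\neq0$.

The vector $\partial_z\pi$ cannot be everywhere tangent to the solution curves. If it were, the image of a general plane containing the $z$ direction would lie in an invariant algebraic surface, contrary to (A). So near a general point there is a constant vector $\eta$ in $y$-space such that $\delta\pi$, $\partial_z\pi$ and $\partial_\eta\pi$ are independent.

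Follow the orbit of $\delta$ from $(x^0,y^0+s\eta,z^0+\zeta)$ to the value $x$, and let $S_x(s,\zeta)$ be the image under $\pi$ of the point reached. For $x$ near $x^0$ this is a surface transverse to the solution curves. The two-form
\[
\Omega=\left(\frac{du}{u}-\frac{dr}{rh^2}\right)\wedge(dh-Pu\,dr)
=\frac{du\wedge dh}{u}-P\,du\wedge dr-\frac{dr\wedge dh}{rh^2}
\]
is closed and annihilates the tangents to those curves. Therefore $S_x^*\Omega$ does not depend on $x$. Since $y$ does not depend on $\zeta$, this says that
\begin{equation}\label{area}
W(x,y,z,\partial_sy)\,\partial_\zeta z=W(x^0,y^0+s\eta,z^0+\zeta,\eta),
\end{equation}
where $W(x,y,z,\eta)=\Omega(\partial_\eta\pi,\partial_z\pi)$ is algebraic and nonzero.

Equation \ref{area} eliminates every derivative with respect to $\zeta$. At $s=\zeta=0$, the derivatives of $S_x$ and $S_{x^0}$ up to order $\ell$ are thus algebraic over the field generated by
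\[
x,\ x^0,\ y^0,\ z^0,\qquad \partial_s^iy,\ \partial_s^iz\quad(0\le i\le\ell).
\]

The map $\Phi$ is obtained from $S_x\circ S_{x^0}^{-1}$ by projecting each surface along the solution curves onto the plane $r=\text{const}$ through its base point. Because the differential equations are rational, the derivatives of these projections at the base points are rational in the derivatives of $S_x$ and $S_{x^0}$ of no higher order. As $x,x^0,y^0,z^0$ vary, the arguments of $\Phi$ fill an open set. It follows that
\[
d_\ell\le(q+1)(\ell+2)+2\qquad\text{for all }\ell,
\]
which contradicts (B). This proves the assertion, and so removes a step of type (i).

A step of type (ii) reduces to the same situation. Let $r,h,u$ be algebraic over $K(Y)$, where $\delta Y=MY$ and $M$ has entries in $K$. Adjoin a square matrix $T$ of new indeterminates with $\delta T=MT$. The entries of $T^{-1}Y$ are constants, and adjoining them one at a time leads from $K(T)$ to $K(T,Y)$ by steps of type (i). Hence $r,h,u$ are algebraic over $K(T)$. Since the entries of $T$ are independent of everything else, they are algebraic over $K$.

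Now suppose a metric has closed form and $h(r)$ is not algebraic. By (A), $r,h,u$ are algebraically independent. Descending the chain one step at a time makes all three algebraic over $\C(x)$, which is absurd. Therefore:

\begin{quote}
(C) \emph{If a solution with $k\Lambda\neq0$ has closed form in any coordinate, then $h$ is an algebraic function of $r$.}
\end{quote}

\section{Cosmologies from the Algebraic Solutions}

Suppose now that $h(r)$ is algebraic. Put
\[
\omega=-\frac{n(n-1)k}{2\Lambda r^2},\qquad g=-\frac{2\epsilon\Lambda}{n}\,r^{n+1}u,\qquad \theta=r\frac{d}{dr}.
\]
Equation \ref{main} takes a form which is the same for all $k$, $\Lambda$ and $\epsilon$:
\begin{equation}\label{sys}
\theta\omega=-2\omega,\qquad \theta h=-(1+\omega)g,\qquad \theta g=\left(n+1+h^{-2}\right)g .
\end{equation}
It is unchanged by $(h,g)\to(-h,-g)$ and by complex conjugation. Define
\[
F=(1+\omega)g,\qquad X=\frac1h-(n-1)h-F,\qquad G=hg,\qquad V=X+2nh .
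\]
Then $\theta X=-2g$, and
\begin{gather}
\frac{dh}{dX}=\frac{1+\omega}{2},\qquad \frac{d\omega}{dX}=\frac{\omega h}{G},\qquad \frac{dG}{dX}=-\frac V2,\label{Xsys}\\
(1+\omega)G=1-hX-(n-1)h^2=1-hV+(n+1)h^2.\label{con}
\end{gather}

All these functions are meromorphic on the compact Riemann surface $\mathcal C$ of $h(\omega)$. On $\mathcal C$,
\begin{equation}\label{dlog}
\frac{dg}{g}=-\left(n+1+h^{-2}\right)\frac{d\omega}{2\omega},
\end{equation}
so $h^{-2}d\omega/\omega$ has at most simple poles, with rational residues. The points of $\mathcal C$ are of three kinds.

\emph{Poles of $X$.} At a pole of $h$, Equation \ref{dlog} shows that $g\,\omega^{(n+1)/2}$ is finite and nonzero. The form $dh=(1+\omega)g\,d\omega/(2\omega)$ can then have a pole only if $\omega=0$. There $X\sim2h$ and $G\sim-(n+1)h^2$. At a pole of $X$ where $h$ is finite, Equation \ref{Xsys} gives $G\sim-X^2/4$. In both cases $G/X^2$ has a negative limit and $g$ is infinite.

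\emph{Kasner points.} These are the points where $\omega$ is $0$ or $\infty$ and $h$ has a finite value $h_0$. By Equation \ref{dlog}, $h_0\neq0$ and $\sigma=h_0^{-2}$ is rational. Since $\theta h$ vanishes there, $F=g=G=0$, and $X$ has the value
\[
X_0=1/h_0-(n-1)h_0 .
\]
If $\sigma<0$, then $X_0$ is imaginary and $|X_0|\ge2\sqrt{n-1}$. If $\sigma>0$ the point will be called \emph{real}. A real point has $\omega=\infty$, because $g$ behaves like $\omega^{-(\sigma+n+1)/2}$ and must vanish.

\emph{Ordinary points.} Everywhere else $X$, $h$ and $G$ are finite and $\omega\neq0,\infty$. Also $G\neq0$, by Equation \ref{dlog} if $h\neq0$ and by Equation \ref{con} if $h=0$. Equation \ref{Xsys} is then regular, so $X$ is a local coordinate on $\mathcal C$.

In particular, only ordinary points lie over the strip
\begin{equation}\label{strip}
0<D<2\sqrt{n-1},\qquad D=-\Im X .
\end{equation}
Over this strip each branch of $(h,\omega,G)$ is a single-valued holomorphic function of $X$, and $G$ has no zero. This is the property that will be contradicted.

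\subsection{Real branches}

At a real Kasner point one may take $h_0>0$. Write
\[
p=\sigma+n-1=\frac{2a}{e},
\]
with $a$ and $e$ coprime positive integers. Near the point,
\begin{equation}\label{local}
g\sim c\,\omega^{-(a+e)/e},\qquad h_0-h\sim\frac{\omega g}{p},\qquad X_0-X\sim\frac{2g}{p+2}.
\end{equation}
Along a ray in the $\omega$-plane the solution satisfies
\[
h=h_0-\int_0^r(1+\omega)g\,\frac{dr}{r},\qquad
g=c\,\omega^{-(a+e)/e}\exp\int_0^r\left(h^{-2}-\sigma\right)\frac{dr}{r}.
\]
For small $|r|$ this is a contraction in the norm $\sup|h-h_0|/|r|^p$, so $h_0$ and $c$ determine the solution. In particular, a branch on which $\omega$ and the leading term of $g$ are real is entirely real.

Every real solution reaches a real Kasner point as $|r|$ decreases. Indeed $|g|$ decreases, so $\theta h$ stays bounded while $\omega$ is finite. If $h$ vanished at a finite $\omega_1$, it would be $O(\omega-\omega_1)$, and Equation \ref{dlog} would have a multiple pole. So $h$ keeps its sign until $\omega=\infty$. For a physical solution, $\sigma$ is the limit of $(d\psi/d\log r)^2$ as $r\to0$.

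Next take a real branch leaving a real Kasner point with $g>0$. Along it $X$ decreases and $G>0$. The signs of $G$ and $\omega$ cannot change at ordinary points, and a pole of $X$ cannot be reached with $G>0$. So the branch ends at a second real Kasner point, its \emph{partner}, with data $h_1,\sigma_1,X_1$ and $X_1<X_0$. Since $G$ falls to zero there, $V=1/h_1+(n+1)h_1$ is negative, so $h_1<0$. Now
\[
\frac{X_0-X_1}{h_0-h_1}=\sqrt{\sigma\sigma_1}-(n-1),\qquad
h_0-h_1=\int_{X_1}^{X_0}\frac{1+\omega}{2}\,dX .
\]
The quotient is positive, and it exceeds $2$ if $\omega<0$. Thus
\begin{equation}\label{partner}
\sigma\sigma_1>(n-1)^2,\qquad\text{and}\qquad \sigma\sigma_1>(n+1)^2\ \text{ if }\omega<0 .
\end{equation}

\subsection{Complex branches}

Consider the arcs on $\mathcal C$ that leave a real Kasner point with $h$ real and decreasing. By Equation \ref{local}, the limiting values $\alpha_0$ of $-\arg\omega$ on these arcs are $a$ equally spaced angles. Call the point \emph{aligned} if one of them is zero, that is, if it has a real branch with $\omega>0$ and $g>0$. If $a\ge4$ there is an angle with $0<|\alpha_0|\le2\pi/a$. If the point is not aligned there is one with $0<|\alpha_0|\le\pi/a$.

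Suppose $0<|\alpha_0|\le\pi/2$. After complex conjugation, $\alpha_0>0$. Put $t=\tan(\alpha_0/2)$, and assume for contradiction that
\begin{equation}\label{B}
B=\frac{t\,(\sigma+n+1)}{n\sqrt\sigma}<\frac{2(n-1)}{\sqrt{n+1}} .
\end{equation}
Then $B<2\sqrt{n-1}$. Two arcs will be used to enclose a region of the strip, and a third to find a zero of $G$ inside it.

\emph{The first arc.} Continue with $h=h_0-\xi$ real and $\xi$ increasing. On this arc $\Im F=D$. Put $\alpha=-\arg\omega$ and $\varphi=\arg G$. By Equation \ref{local}, both start at $\alpha_0$, and $D$ is initially positive. Equations \ref{sys} and \ref{Xsys} give
\[
\frac{dX}{d\xi}=-\frac{2}{1+\omega},\qquad
\frac{d\alpha}{d\xi}=-\frac{2D}{|F|^2},\qquad
\frac{d\varphi}{d\xi}=-\frac{(n+1+h^{-2})D}{|F|^2}.
\]
These remain regular at $h=0$, where $hF=1$. While $D$ and $\varphi$ are positive, it follows that $0<\varphi<\alpha<\alpha_0$. For such $\alpha$,
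\[
\left|\frac2{1+\omega}\right|\le2,\qquad \Re\frac2{1+\omega}>0,\qquad
0<\Im\frac2{1+\omega}\le\frac{\sin\alpha}{1+\cos\alpha}\le t .
\]
So, as long as $\varphi>0$, $D$ increases strictly, $\Re X\le X_0$, and $h\le h_0-D/t$.

Integrating the last of Equations \ref{Xsys} gives $G=(X_0^2-X^2)/4-n\int h\,dX$. Its imaginary part yields
\[
0\le\Im G=\frac D2\,\Re X+n\int h\,dD\le\frac D2\left(X_0+2nh_0-\frac{nD}{t}\right).
\]
Hence $D\le t(X_0+2nh_0)/n=B$, and the arc stays in the strip.

If $\varphi$ stayed positive for all $\xi$, the arc would tend to a pole of $h$, where $G\sim-(n+1)h^2$. That is incompatible with $0<\varphi<\pi/2$. So there is a first point $X_*$ with $\varphi=0$, and the arc is stopped there. At that point $G>0$ and $\alpha>0$. The imaginary part of Equation \ref{con} reads $hD=G\Im\omega<0$. Therefore $h$ and $g$ are both negative at $X_*$.

\emph{The second arc.} From $X_*$ follow the path on which $g=g_*\exp(-\tau)$ remains real and negative, with $\tau\ge0$. Since $g$ is finite and nonzero, the path consists of ordinary points with $h\neq0$. Put
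\[
\Delta=-\Im\left(\frac1h-(n+1)h\right)=\left(n+1+|h|^{-2}\right)\Im h .
\]
Equation \ref{sys} gives
\[
\frac{dX}{d\tau}=\frac{2g}{n+1+h^{-2}},\qquad
\frac{d\Delta}{d\tau}=\Im F=D-\frac{n-1+|h|^{-2}}{n+1+|h|^{-2}}\,\Delta .
\]
Initially $\Delta=0$. As long as $0<D\le B$, the second equation and Equation \ref{B} imply, for $\tau>0$,
\[
0<\Delta\le\frac{n+1}{n-1}B<2\sqrt{n+1}.
\]
On the positive imaginary $h$-axis, $\Delta\ge2\sqrt{n+1}$. So $h$ stays in the open second quadrant. Then $\Im h^{-2}>0$, and the first equation shows that $D$ decreases strictly.

The arc is stopped when $D=0$. This happens either at a finite $\tau$, or in the limit $g\to0$, which is a Kasner point with $|\Im X|\le B$ and hence a real one. In the interior of the arc, $\arg G=\arg(-h)$ lies in $(-\pi/2,0)$.

Both arcs lie on one single-valued branch over the strip, and each is a graph over $D$. Within the strip they meet only at $X_*$, since $\Im h=0$ on the first and $\Im h>0$ on the second. Let $U$ be the bounded region between them. Apart from $X_*$, neither arc has a point in the strip where $G$ is real and positive.

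\emph{The third arc.} From $X_*$ follow a path $\Gamma$ on $\mathcal C$ along which $G$ is real and decreases to zero. At a critical point of $G$ take any such continuation. By Equations \ref{Xsys} and \ref{con},
\begin{equation}\label{gamma}
dh=\left(\frac{1+(n+1)h^2}{V}-h\right)\frac{|dG|}{G},\qquad
dD=\frac{2\,(2n\Im h-D)}{|V|^2}\,|dG| .
\end{equation}
Wherever $\Im h=0$ and $D>0$, one has $\Im V=-D<0$, and the first equation makes $\Im h$ increase. Thus $\Im h>0$ on $\Gamma$ after $X_*$, for as long as $D>0$.

At $X_*$ the second arc leaves horizontally, on the side of the first arc where $\Im h>0$. The path $\Gamma$ leaves on the same side with $dD<0$, so it enters $U$. It cannot cross either arc, because $G>0$ on it. Since $G$ has no zero in the strip, $\Gamma$ must reach a first point with $D=0$.

Up to that point Equation \ref{gamma} gives $dD\ge-2D\,|dG|/|V|^2$, so $D$ can reach zero only where $V=0$. A real Kasner point has $V\neq0$, so the point is ordinary. There $X$ and $h=-X/(2n)$ are real and $G>0$, and Equation \ref{con} gives $1+\omega>0$. The solution of Equation \ref{Xsys} through this point is then real for real $X$, with $dh/dX>0$. Hence $\Im h<0$ at all nearby points with $D>0$. This contradicts $\Im h>0$ on $\Gamma$.

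Equation \ref{B} is therefore false. In terms of the positive integer $j=e\sigma=2a-(n-1)e$, the result is the following.

\begin{quote}
(D) \emph{At every real Kasner point of an algebraic solution, every angle with $0<|\alpha_0|\le\pi/2$ satisfies}
\begin{equation}\label{key}
\frac{a+e}{\sqrt{ej}}\,\tan\frac{|\alpha_0|}{2}\ \ge\ \frac{n(n-1)}{\sqrt{n+1}} .
\end{equation}
\end{quote}

The positive integers $j$ and $(n-1)e$ have sum $2a$, so their product is at least $2a-1$. This gives
\begin{equation}\label{crude}
\frac{a+e}{\sqrt{ej}}<\frac{(n+1)\,a}{\sqrt{(n-1)(2a-1)}} .
\end{equation}
Also $\tan y\le4y/\pi$ for $0\le y\le\pi/4$. So the tangent in Equation \ref{key} can be made at most $4/a$ if $a\ge4$, and at most $2/a$ if $a\ge2$ and the point is not aligned. For $n\ge3$ one has $p>2$, so that $a>e\ge1$. Three cases remain, according to the dimension.

\subsection{Case 1: $n\ge4$}

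If $a\ge4$, or if the point is not aligned, the left side of Equation \ref{key} is less than $(4/\sqrt7)(n+1)/\sqrt{n-1}$. This is less than the right side, since
\[
n\left(\frac{n-1}{n+1}\right)^{3/2}\ge4\left(\frac35\right)^{3/2}>\frac4{\sqrt7}.
\]
So every real Kasner point is aligned and has $a\le3$, whence $\sigma\le7-n\le n-1$. A physical solution supplies such a point. This point and its partner violate Equation \ref{partner}. There is no algebraic solution.

\subsection{Case 2: $n=3$}

Here the right side of Equation \ref{key} is $3$. Since $j=2(a-e)$,
\[
\frac{a+e}{\sqrt{ej}}\le\frac{2a-1}{\sqrt{2a-2}} .
\]
The left side of Equation \ref{key} is at most $7/\sqrt6<3$ for $a=4$. It is less than $\sqrt8$ for $a\ge5$, and also for a point with $a=2$ or $3$ that is not aligned. So every real Kasner point is aligned and has $a\le3$, which leaves $\sigma=1$, $2$ or $4$.

By Equation \ref{partner} a point and its partner have $\sigma\sigma_1>4$, so one of them has $\sigma=4$. At that point $g\sim c\,\omega^{-4}$ with $c>0$, and there is also a real branch with $g>0$ and $\omega<0$. Its partner has $\sigma_1>4$, which is impossible. Again there is no algebraic solution.

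\subsection{Case 3: $n=2$}

The right side of Equation \ref{key} is now $2/\sqrt3$. For $a\ge4$ the left side can be made less than $12/\sqrt{2a-1}$ by Equation \ref{crude}. Hence $a\le54$ at every real Kasner point. Since $e<2a$, only finitely many values of $\sigma$ occur. It remains to show that the constant $c$ is also restricted to finitely many values at some point, and for this an aligned point is needed.

Suppose first that $\sigma>1$ and $\sigma\neq3$, so that $a\ge3$. Here $(a+e)/\sqrt{ej}=(\sigma+3)/(2\sqrt\sigma)$, with $\sigma\le2a-1$. This is less than $2$ for $a=3,4$, and at most $(a+1)/\sqrt{2a-1}$ for $a\ge5$. If the point were not aligned, the left side of Equation \ref{key} could be made less than $2\tan(\pi/6)=2/\sqrt3$ in the first case, and at most $4/5$ in the second. So every real Kasner point with $\sigma>1$ and $\sigma\neq3$ is aligned.

A physical solution supplies a real Kasner point with a real branch. Increasing $\arg\omega$ by $e\pi$ gives a second real branch, on which the signs of $\omega$ and $g$ are multiplied by $(-1)^e$ and $(-1)^{a+e}$. At least one sign changes. So one of the two branches has either $g>0$, or $g<0$ and $\omega>0$. If $\sigma\le1$, each possibility leads along real branches to a point with $\sigma_1>1$. For $g>0$ this is Equation \ref{partner}.

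For $g<0$ and $\omega>0$, rescale $r$ and $u$ so that $\omega=r^{-2}$ and $u=-g/r^3>0$. Then Equation \ref{main} holds with $P=1+r^2$. The function $h$ increases to a pole at $r=\infty$. There $u$ has a positive limit, and $m$ has a finite limit because $dm/dr=1/(rhu)$. Equation \ref{mv} is regular in the variable $1/r$, so the solution continues as a real solution to large negative $r$, where $h=u(R-m)<0$. It then runs to a real Kasner point with $h_1<0$.

Along this path put $\lambda=R/(rP)=(3\omega+1)/(3\omega+3)$. The quantity $E=-um-\lambda/h$ is continuous through $r=\infty$ and satisfies
\[
dE=-d\lambda/h .
\]
On the way out $\lambda$ decreases and $h>0$, and on the way back $\lambda$ increases and $h<0$. So $E$ increases throughout. Its values at the two ends give
\[
h_1-1/h_1>h_0-1/h_0\ge0 .
\]
Hence $-1<h_1<0$, that is, $\sigma_1>1$.

Thus there is always a point with a real branch and $\sigma>1$. It is aligned unless $\sigma=3$. If $\sigma=3$, then $a+e=3$, so one of its real branches has $g>0$. Either $\omega>0$ there and the point is aligned, or $\omega<0$ and its partner has $\sigma_1>3$ and is aligned.

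Finally, compare two branches with $\omega>0$ and $g>0$ which have the same $h_0$ but different $c$. Mark the second with a tilde. By Equation \ref{local} they can be ordered so that $\omega<\tilde\omega$ at equal values of $X$ near $X_0$. As $X$ decreases,
\[
-\frac{dh}{dX}=-\frac{1+\omega}{2},\qquad
-\frac{d}{dX}\log\left(1+\frac1\omega\right)=\frac{h}{1-hX-(n-1)h^2}.
\]
The denominator is positive on both branches by Equation \ref{con}, and the last expression increases with $h$ on the interval where it is positive. So $h-\tilde h$ and $\log(1+1/\omega)-\log(1+1/\tilde\omega)$ are positive and keep increasing. The two branches cannot end at the same values of $X$ and $h$.

The pair $(\sigma,\sigma_1)$ therefore determines $c$, and with it the algebraic function $h(\omega)$ up to sign. There are finitely many pairs, and each algebraic function has finitely many real arcs. So there are at most finitely many algebraic solutions.

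\section{Concluding Remarks}

Statement (C) and the three cases give the following result.

\begin{quote}
\textbf{Theorem.} \emph{Consider solutions of the form \ref{metric} with a real, nonconstant massless scalar field $\psi(x)$. If $k\Lambda=0$, all of them have closed form. If $k\Lambda\neq0$ and the spacetime dimension is at least five, none has closed form. If $k\Lambda\neq0$ and the dimension is four, then for given $k$ and $\Lambda$ at most finitely many have closed form, up to changes of coordinates, extension of the range of $x$, and $\psi\to\pm\psi+\mathrm{const}$. Any such solution has a metric algebraic in $r$, and}
\[
1+\lim_{r\to0}\left(\frac{d\psi}{d\log r}\right)^2=\frac{2a}{e}
\]
\emph{for positive integers $a$ and $e$ with $a\le54$.}
\end{quote}

In particular, no closed-form family in this class extends the Fisher solution to $\Lambda\neq0$, or extends the cosmologies of \cite{VD} to spherical or hyperbolic symmetry. Even a subfamily with one free parameter is excluded. The integrable cases listed in \cite{GM} are the only ones in dimension four and above.

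The four-dimensional result falls short of complete nonexistence because Equation \ref{key} is too weak for small $a$ when $n=2$. No exceptional solution has been found, and a sharper estimate might remove them all. Fields that depend on the coordinate $w$, and fields with a potential, lie outside the argument.

\end{document}
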